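\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\eqd{\stackrel{d}{=}}

\begin{document}

\title{The Decay of Gap Correlations for Circular $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will prove Dyson's conjecture on the covariance of level spacings for the circular $\beta$-ensemble (C$\beta$E), for every $\beta>0$ and uniformly from microscopic to macroscopic distances. For the Sine$_\beta$ process we show that any two smooth functions of finitely many gaps, placed $k$ gaps apart, have covariance $-(c+o(1))/(\beta\pi^2k^2)$ with an explicit $c$. The proofs rest on an exact recursion for the inverse of the Pr\"ufer phase, whose oscillating terms are removed by repeated integration by parts. We also find the next term in Dyson's formula and prove the ``$1/6$ formula'' of French-Mello-Pandey for all $\beta$. As an application, we obtain the $1/f$ law for the power spectrum, uniformly in the number of points.
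\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$. A sample of the circular $\beta$-ensemble consists of $n$ points on the unit circle whose angles have a joint density proportional to
\[
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^{\beta}.
\]
We pick one of the points uniformly at random, call its angle $\theta_0$, and list the others counterclockwise, with $\theta_{j+n}=\theta_j+2\pi$. The rescaled gaps
\[
s_j=\frac{n}{2\pi}(\theta_{j+1}-\theta_j),\qquad j\in\Z,
\]
form a stationary $n$-periodic sequence of mean one. We are interested in the dependence between gaps that are far apart.

A prediction attributed to Dyson states that, in the limit $n\to\infty$,
\begin{equation}\label{dyson}
\Cov(s_0,s_k)\sim-\frac1{\beta\pi^2k^2},\qquad k\to\infty.
\end{equation}
We refer to \cite{FMP,Od,BLS} for its history and for comparisons with spectra and with zeros of the zeta function. For $\beta=2$, Riser-Tian-Kanzieper \cite{RTK} obtained \eqref{dyson} and the next term from the Painlev\'e description of the power spectrum in \cite{ROK}. Forrester-Witte \cite{FW} extended that description to $\beta=1,4$ and derived the leading behavior of the power spectrum at low frequency. We know of no proof of \eqref{dyson} for general $\beta$.

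The same question can be asked for nonlinear functions of the gaps. For log-gases, Erd\H os-Yau \cite{EY} bounded correlations with such functions by a small unspecified power of the distance. Boursier \cite{Bou} proved decay with exponent $2-s$ for the circular Riesz gas of index $s\in(0,1)$, a range which leaves out the logarithmic case $s=0$. Recently there has been much progress on C$\beta$E and Sine$_\beta$ at given \emph{positions}: see Qu-Valk\'o \cite{QV}, Dumaz-Malvy \cite{DM} and Assiotis \cite{Ass} for the correlation functions, and \cite{CMNN} for Fisher-Hartwig asymptotics. In particular, by \cite{Ass} the decay of the pair correlation changes at $\beta=2$, and for $\beta>2$ it is oscillatory and slower than the inverse square. We will see that there is no such transition when the points are located by their \emph{labels}.

Let's write $d(t)=\min(t,n-t)$ for $t\in[0,n]$. Our first theorem gives \eqref{dyson} on all scales at once.

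\begin{thm}\label{thm1}
There is $C>0$ depending only on $\beta$ such that for all $n\ge2$ and $1\le k\le n-1$,
\[
\left|\Cov(s_0,s_k)+\frac1{\beta n^2\sin^2(\pi k/n)}\right|\le \frac{C\ln(2+d(k))}{d(k)^4}.
\]
\end{thm}

By a \emph{local observable} we mean a smooth function $F:[0,\infty)^r\to\R$, $r\ge1$, which has at most polynomial growth together with each of its derivatives. We put
\[
F_k=F(s_k,\dots,s_{k+r-1}),\qquad F^\circ(s)=s\cdot\nabla F(s),\qquad c_n(F)=\E[F^\circ_0].
\]
Thus $c_n(F)$ is the response of $\E F_0$ to a dilation of the gaps. It is the only feature of $F$ that is seen, to leading order, from far away.

\begin{thm}\label{thm2}
Let $F,G$ be local observables. There is $C>0$ depending only on $\beta,F,G$ such that for all $n\geq2$ and $1\le k\le n/2$,
\[
\left|\Cov(F_0,G_k)+\frac{c_n(F)c_n(G)}{\beta\pi^2k^2}\right|\le C\left(\frac{\sqrt{\ln(2+k)}}{k^3}+\frac1n\right).
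\]
\end{thm}

We do not expect the term $1/n$ to be optimal, but we can remove it only in the setting of Theorem \ref{thm1}. It disappears for the Sine$_\beta$ process, see Theorem \ref{thm3}.

To describe the method, we first recall the Pr\"ufer phase \cite{KN,KS}. Let $(\mu_0,\dots,\mu_{n-1})$ be a Dirichlet vector with all parameters $\beta/2$, independent of the points, and define $B$ by
\begin{equation}\label{B}
\frac{1+B(z)}{1-B(z)}=\sum_{j=0}^{n-1}\mu_j\frac{e^{i\theta_j}+z}{e^{i\theta_j}-z}.
\end{equation}
Then $B$ is a Blaschke product of degree $n$ with $B(0)=0$. Hence $B(e^{i\theta})=e^{i\psi(\theta)}$, where the phase $\psi$ is smooth, $\psi'>0$ and $\psi(\theta_j)=2\pi j$. We will work with its inverse. For $t\in\R$ let
\[
x(t)=\frac n{2\pi}\psi^{-1}(2\pi t),\qquad w(t)=x'(t),\qquad X_t=x(t)-x(0).
\]
So $x(t)$ is the position of a point with a real label $t$, and we have $s_j=x(j+1)-x(j)$ and $x(t+n)=x(t)+n$.

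Our starting point is the argument of Feng-Tian-Wei \cite{FTW}. They showed that the characteristic function of the Pr\"ufer phase obeys an approximate recursion, made of a main term and oscillating terms, and they removed the oscillating terms by summation by parts. This gives the number variance up to a bounded error on every scale. Since $\Cov(s_0,s_k)$ is a second difference of a variance, we need far more precision. We get it by running the recursion in the label $t$, where it becomes exact, so that the summation by parts can be repeated. Let
\[
\gamma=\frac2\beta,\quad a(t)=\frac{\sin^2\pi t}{\pi^2},\quad \kappa(y)=\frac\pi n\cot\frac{\pi y}n,\quad K(t,y)=a(t)\kappa(y)-\frac{a'(t)}{2n},
\]
and let $\bar a=1/(2\pi^2)$ be the mean of $a$. For a function $f(t,y)$ we write
\[
\langle f\rangle_t=\E[f(t,X_t)],\qquad \langle f\rangle^w_t=\E[w(0)w(t)f(t,X_t)].
\]
The key lemma is the following pair of identities.

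\begin{lem}\label{key}
Let $f$ be smooth on $[0,n]\times(0,n)$, and suppose that $f$ and its derivatives of order at most two are bounded by a multiple of $d(y)^{-N}$. There is $d_0$ depending only on $\beta,N$ such that for real $t$ and integer $k$ with $d(t),d(k)\ge d_0$,
\begin{align}
\frac{d}{dt}\langle f\rangle_t&=\langle \partial_tf+\partial_yf\rangle_t+\gamma\langle K\partial_y^2f\rangle_t^w,\label{key1}\\
\int_k^{k+1}\langle f\rangle^w_t\,dt&=\int_k^{k+1}\langle f\rangle_t\,dt+\gamma\int_k^{k+1}\langle K(\partial_yf-\partial_tf)\rangle^w_t\,dt.\label{key2}
\end{align}
\end{lem}

For $f=e^{i\lambda(y-t)}$, \eqref{key1} is the counterpart of the recursion in \cite{FTW}; see also the differential equations in \cite{QV}. Since $K$ is of size $1/d(t)$, each use of \eqref{key2} gains one power of the distance. Theorem \ref{thm2} will follow from a version of Lemma \ref{key} for two groups of points.

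Next we let $n\to\infty$. The limit of C$\beta$E is the Sine$_\beta$ process \cite{KS,VV}, which we normalize to have intensity one. Its gaps, under the Palm measure, are again denoted by $s_j$. We write $c(F)=\E[F_0^\circ]$ and $V(k)=\Var(s_0+\dots+s_{k-1})$. We also write $\Sigma^2(k)$ for the variance of the number of points of the stationary process in $[0,k]$.

\begin{thm}\label{thm3}
For the $\operatorname{Sine}_\beta$ process with any $\beta>0$, the following hold as the integer $k$ tends to infinity. For local observables $F,G$,
\begin{equation}\label{S1}
\Cov(F_0,G_k)=-\frac{c(F)c(G)}{\beta\pi^2k^2}+O\left(\frac{\sqrt{\ln k}}{k^3}\right).
\end{equation}
The sequence $V(k)-2\ln k/(\beta\pi^2)$ converges, and
\begin{align}
\Cov(s_0,s_k)={}&-\frac1{\beta\pi^2k^2}-\frac{3}{\beta\pi^2k^4}\left(V(k)+\frac16-\frac{3\beta^2+22\beta+12}{6\pi^2\beta^2}\right)\label{S2}\\
&+O\left(\frac{(\ln k)^{3/2}}{k^5}\right).\nonumber
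\end{align}
Moreover,
\begin{equation}\label{S3}
\Sigma^2(k)-V(k)\to\frac16.
\end{equation}
\end{thm}

By \eqref{S1}, the exact exponent for the decay of gap correlations in the one-dimensional log-gas is $2$ at every temperature, and \eqref{S2} shows that the error in Theorem \ref{thm1} has the right order. The relation \eqref{S3} was proposed by French-Mello-Pandey \cite{FMP}; the case $\beta=2$ is treated in \cite{TRK}. For $\beta=2$ one has $\pi^2\Sigma^2(k)=\ln(2\pi k)+\gamma_E+1+o(1)$, where $\gamma_E$ is Euler's constant \cite{Meh}. The second term of \eqref{S2} then becomes $-\frac3{2\pi^4k^4}(\ln(2\pi k)+\gamma_E-\frac{11}6+o(1))$, in agreement with \cite{RTK}.

Finally, we apply Theorem \ref{thm1} to the power spectrum
\[
P_n(\omega)=\frac1n\E\Big|\sum_{j=0}^{n-1}(X_j-j)e^{ij\omega}\Big|^2.
\]
Rela\~no et al.\ \cite{Rel} conjectured that the deviations $X_j-j$ of a chaotic spectrum form a $1/f$ noise. For the limit of $P_n$ and $\beta=1,2,4$, see \cite{ROK,FW}. We will prove the law for all $\beta$, down to the lowest frequency.

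\begin{thm}\label{thm4}
There is $C>0$ depending only on $\beta$ such that for all $n\ge2$ and $\omega=2\pi m/n$ with $m\in\Z$, $1\le m\le n/2$,
\[
\left|P_n(\omega)-\frac1{\beta\pi\omega}\right|\le C.
\]
\end{thm}

Below, $C$, $d_0$ and the constants in $O(\cdot)$ may depend on $\beta$, on the observables and on the orders of the moments and derivatives involved, but never on $n,k,t$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

The paper is arranged in the following way. In \S\ref{pre} we collect some basic properties of $x(\cdot)$. In \S\ref{rec} we derive the recursion and a uniform moment bound. Theorems \ref{thm1} and \ref{thm2} are proved in \S\ref{pf1} and \S\ref{pf2}. We treat the Sine$_\beta$ process in \S\ref{sine} and the power spectrum in \S\ref{app}.

\section{Preliminary results}\label{pre}

We will use the following result of Killip-Nenciu \cite[Proposition 4.2]{KN}: the $n$ Verblunsky coefficients of the measure $\sum_j\mu_j\delta_{e^{i\theta_j}}$ are independent, and the law of each of them is invariant under rotations. The next lemma is a consequence. Invariance of this kind also underlies \cite{NV,VV2}.

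\begin{lem}\label{inv}
For every $t\in\R$ we have $x(t+\cdot)-x(t)\eqd x(\cdot)-x(0)$. In particular, $(w(t+j)/n)_{0\le j<n}$ is a Dirichlet vector with parameters $\beta/2$, independent of $(x(t+j)-x(t))_{0\le j<n}$. Moreover, for $s-t\notin\Z$,
\begin{equation}\label{level}
\sum_{j=0}^{n-1}w(t+j)\,\kappa(x(s)-x(t+j))=\pi\cot\pi(s-t).
\end{equation}
\end{lem}

\begin{proof}
Let $B_t=e^{-2\pi it}B$. The rational function $(1+B_t)/(1-B_t)$ has positive real part in the disk, is imaginary on the circle, and equals $1$ at $0$. So it has a representation of the form \eqref{B}, with atoms at the solutions of $B_t=1$. On the circle this function equals $i\cot(\psi/2-\pi t)$. Comparing residues, the atoms have weights $1/\psi'=w(t+j)/n$, and \eqref{level} follows. For $t=0$ this gives $w(j)=n\mu_j$.

By Geronimus' theorem \cite[Chapter 3]{Sim}, the Verblunsky coefficients are the Schur parameters of $B(z)/z$. Passing from $B$ to $B_t$ multiplies all of them by $e^{-2\pi it}$, so $B_t\eqd B$. Given $B$, the point $e^{i\theta_0}$ is uniform among the $n$ solutions of $B=1$. Increasing the phase by $2\pi t$ maps these bijectively to the solutions of $B_t=1$. Hence $(B_t,e^{2\pi ix(t)/n})\eqd(B,e^{i\theta_0})$, which is the first claim.
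\end{proof}

\begin{lem}\label{mom}
Let $q\ge1$ be an integer. We have $\E w(t)=1$, $\|w(t)\|_q\le C$ and $\|X_t\|_q\le Ct$ for $t\ge0$. If $d(t)\ge d_0$, then $\|1/d(X_t)\|_q\le C/d(t)$.
\end{lem}

\begin{proof}
For $1\le k<n$ let $W(t)=\sum_{j<k}w(t+j)$. By Lemma \ref{inv}, $W(t)/n$ has the Beta law with parameters $k\beta/2$ and $(n-k)\beta/2$. Thus $\E W(t)=k$, $\E W(t)^q\le(k+\gamma q)^q$, and $\E W(t)^{-q}\le(k-\gamma q)^{-q}$ if $k>\gamma q$. The case $k=1$ and Minkowski's inequality give the first three claims.

Since $X_k=\int_0^1W(t)\,dt$, Jensen's inequality gives $\E X_k^{-q}\le(k-\gamma q)^{-q}$. The last claim follows because $X_t\ge X_{\lfloor t\rfloor}$ and $n-X_t\eqd X_{n-t}$.
\end{proof}

We also need a rough variance bound. It comes from the log-concavity of the law of the gaps, which is also exploited in \cite{Bou,Joh}.

\begin{lem}\label{BL}
For a local observable $F$ we have $\Var(\sum_{k=0}^{n-1}F_k)\le Cn$.
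\end{lem}

\begin{proof}
We may assume $n\ge\max(3,r)$. On the simplex $\{s_j>0,\ \sum_{j<n}s_j=n\}$ the gaps have a density proportional to $e^{-U}$, where
\[
U=-\beta\sum_{0\le i<j<n}\ln\sin\frac{\pi(s_i+\dots+s_{j-1})}n.
\]
Every term is convex. Keeping only the $n$ pairs of neighbors, we get $U''(v,v)\ge\beta\sum_jv_j^2/s_j^2$ for each tangent vector $v$. The Brascamp-Lieb inequality \cite[Theorem 4.1]{BL} states that $\Var\Phi\le\E\sup_v\{2v\cdot\nabla\Phi-U''(v,v)\}$. Hence
\[
\Var\Phi\le\beta^{-1}\sum_j\E[s_j^2(\partial_{s_j}\Phi)^2].
\]
For $\Phi=\sum_kF_k$, each $\partial_{s_j}\Phi$ is a sum of $r$ terms with bounded moments by Lemma \ref{mom}.
\end{proof}

\section{The recursion and the uniform moment bound}\label{rec}

Fix $t\in\R$. By Lemma \ref{inv} we may write $w(t+j)=ng_j/(g_0+\dots+g_{n-1})$ for $0\le j<n$. Here the $g_j$ are independent Gamma variables of parameter $\beta/2$, they are independent of the gaps $x(t+j+1)-x(t+j)$, and their sum is independent of $x(\cdot)$. The points $x(t+j)$ and the $g_j$ determine $B_t$, and hence $x(s)$, which is jointly smooth in $s$ and $g$. Let
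\[
D_t=g_0\,\frac{\partial}{\partial g_0},
\]
where the points $x(t+j)$ and the other $g_j$ are kept fixed.

\begin{lem}\label{stein}
For $s-t\notin n\Z$ we have
\begin{equation}\label{Dx}
D_tx(s)=w(t)w(s)K(s-t,x(s)-x(t)).
\end{equation}
Let $\Psi$ be a function of the increments of $x(\cdot)$ which is continuously differentiable in $g_0$. If $\Psi$ and $D_t\Psi$ are integrable, then
\begin{equation}\label{ibp}
\E[(w(t)-1)\Psi]=\gamma\,\E[D_t\Psi].
\end{equation}
\end{lem}

\begin{proof}
If $s-t\in\Z\setminus n\Z$, both sides of \eqref{Dx} vanish. Otherwise let $Q=\sum_jw(t+j)\kappa'(x(s)-x(t+j))$. Differentiating \eqref{level} in $s$ gives $w(s)Q=-1/a(s-t)$. Since $D_tw(t+j)=w(t)(\delta_{j0}-w(t+j)/n)$, applying $D_t$ to \eqref{level} gives
\[
w(t)\Big(\kappa(x(s)-x(t))-\frac\pi n\cot\pi(s-t)\Big)+Q\,D_tx(s)=0.
\]
Now \eqref{Dx} follows from $\pi a(u)\cot\pi u=a'(u)/2$.

Integration by parts against the Gamma density gives $\E[D_t\Psi]=\E[(g_0-\beta/2)\Psi]$. There are no boundary terms, because $g_0^{\beta/2}e^{-g_0}\Psi$ has an integrable derivative and is itself integrable against $dg_0/g_0$. Finally $g_0=w(t)\sum_jg_j/n$, and the sum has mean $n\beta/2$ and is independent of $x(\cdot)$. This proves \eqref{ibp}.
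\end{proof}

Now we fix an integer $r\ge0$ and consider two groups of points. For $0\le i,j\le r$ and $r<t<n-r$ let
\[
u_j=x(j),\quad w_j=w(j),\quad v_i=x(t+i),\quad \tilde w_i=w(t+i),\quad K_{ij}=K(t,v_i-u_j).
\]
Let $\rho=\min(v_0-u_r,\ n-v_r+u_0)$ be the distance between the groups. By Lemmas \ref{inv} and \ref{mom}, $\|1/\rho\|_q\le C/d(t)$ when $d(t)\ge d_0$. The kernel $K$ is $1$-periodic in $t$ and $K(-t,-y)=-K(t,y)$, so \eqref{Dx} gives
\begin{equation}\label{Duv}
D_jv_i=w_j\tilde w_iK_{ij},\qquad D_{t+i}u_j=-w_j\tilde w_iK_{ij}.
\end{equation}
Also, $D_j$ fixes all of $u$ and $D_{t+i}$ fixes all of $v$.

All the functions of $(t,u,v)$ below are smooth and invariant under a common translation of $u$ and $v$. For an array $\Phi=(\Phi_{ij})$ of such functions and an interval $[t_1,t_2]$, we define
\begin{align*}
\mathcal N[\Phi]&=\sum_{i,j}\int_{t_1}^{t_2}\E[w_j\tilde w_i\Phi_{ij}]\,dt,\\
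(\mathcal R\Phi)_{ij}&=-\gamma K_{ij}\Big(\partial_t\Phi_{ij}+\partial_{u_j}\sum_m\Phi_{im}\Big),\\
\mathcal B[\Phi]&=\gamma\sum_{i,j}\E[w_j\tilde w_iK_{ij}\Phi_{ij}]\Big|_{t=t_1}^{t=t_2},\\
\mathcal C[\Phi]&=\gamma\sum_{i,j,m}\int_{t_1}^{t_2}\E[w_j\tilde w_i\tilde w_m(K_{mj}-K_{ij})\partial_{v_m}\Phi_{ij}]\,dt.
\end{align*}

\begin{lem}\label{two}
Suppose that $\Psi(t,u,v)$, the $\Phi_{ij}(t,u,v)$ and their derivatives of order at most two are bounded by a multiple of $\rho^{-N}$. If $d(t)\ge d_0(\beta,r,N)$ on $[t_1,t_2]$, then on this interval
\begin{equation}\label{two1}
\frac d{dt}\E\Psi=\E\Big[\partial_t\Psi+\sum_i\partial_{v_i}\Psi\Big]-\gamma\sum_{i,j}\E[w_j\tilde w_iK_{ij}\partial_{u_j}\partial_{v_i}\Psi],
\end{equation}
and
\begin{equation}\label{two2}
\mathcal N[\Phi]=\int_{t_1}^{t_2}\E\sum_{i,j}\Phi_{ij}\,dt+\mathcal N[\mathcal R\Phi]+\mathcal B[\Phi]+\mathcal C[\Phi].
\end{equation}
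If $t_1,t_2$ are integers, then $\mathcal B[\Phi]=0$.
\end{lem}

\begin{proof}
The weights are at most $n$, so all the quantities below are bounded in $L^2$ once $d_0$ is large. By \eqref{ibp} for $D_{t+i}$ and \eqref{Duv}, a function $\Theta(t,u,v)$ satisfies
\begin{equation}\label{one}
\E[\tilde w_i\Theta]=\E\Theta-\gamma\sum_j\E[w_j\tilde w_iK_{ij}\partial_{u_j}\Theta].
\end{equation}
The total derivative of $\Psi$ in $t$ is $\partial_t\Psi+\sum_i\tilde w_i\partial_{v_i}\Psi$. Hence \eqref{one} with $\Theta=\partial_{v_i}\Psi$ gives \eqref{two1}.

For \eqref{two2}, let $Z_{ij}=\int_{t_1}^{t_2}\tilde w_i\Phi_{ij}\,dt$. Since $\tilde w_i=dv_i/dt$, \eqref{Duv} gives $D_j\tilde w_i=\frac d{dt}(w_j\tilde w_iK_{ij})$. Integrating by parts in $t$ for each realization, we get
\begin{align*}
D_jZ_{ij}&=\int_{t_1}^{t_2}\Big(\Phi_{ij}\frac d{dt}(w_j\tilde w_iK_{ij})+\tilde w_i\sum_mw_j\tilde w_mK_{mj}\partial_{v_m}\Phi_{ij}\Big)dt\\
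&=w_j\tilde w_iK_{ij}\Phi_{ij}\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}w_j\tilde w_iK_{ij}\partial_t\Phi_{ij}\,dt\\
&\qquad+\sum_m\int_{t_1}^{t_2}w_j\tilde w_i\tilde w_m(K_{mj}-K_{ij})\partial_{v_m}\Phi_{ij}\,dt.
\end{align*}
The last expression is integrable, so \eqref{ibp} gives $\E[w_jZ_{ij}]=\E Z_{ij}+\gamma\E[D_jZ_{ij}]$. We sum over $i,j$ and evaluate $\sum_j\E Z_{ij}$ by \eqref{one} with $\Theta=\sum_m\Phi_{im}$. This is \eqref{two2}. The last claim holds because $a$ and $a'$ vanish at the integers.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
We take $r=0$ and $\Psi=\Phi_{00}=f(t,v_0-u_0)$ in Lemma \ref{two}. Then $\rho=d(X_t)$, $\mathcal C[\Phi]=0$ and $\mathcal R\Phi=\gamma K(\partial_yf-\partial_tf)$. So \eqref{two1} and \eqref{two2} become \eqref{key1} and \eqref{key2}. \qed

\subsection{The uniform moment bound}
We say that $f(t,y)$ is a \emph{symbol of order} $p$ if it is $1$-periodic in $t$ and
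\[
|\partial_t^i\partial_y^jf(t,y)|\le C_{ij}\,d(y)^{-p-j}\qquad\text{for all }i,j\ge0,
\]
with constants independent of $n$. Since $1/n\le1/d(y)$, $K$ is a symbol of order $1$. Orders add under multiplication. By Lemma \ref{mom} and H\"older's inequality, $\langle f\rangle_t$ and $\langle f\rangle_t^w$ are $O(d(t)^{-p})$ for a symbol of order $p\geq 0$, when $d(t)\ge d_0$.

Let $Y_t=X_t-t$ and $V_n(t)=\E Y_t^2$. Note that $\E Y_t=0$. By \eqref{key1} with $f=(y-t)^2$,
\begin{equation}\label{Vp}
V_n'(t)=2\gamma\langle K\rangle_t^w=O(1/d(t)),\qquad d(t)\ge d_0.
\end{equation}

\begin{lem}\label{taylor}
Write $d=d(t)$ and $L=\ln(2+d)$. For each $q\ge1$ and all $t\in[0,n]$ we have $\|Y_t\|_q\le C\sqrt L$. If $f$ is a symbol of order $p\ge0$, $m\ge1$ and $d\ge d_0$, then uniformly in $s$,
\begin{equation}\label{tay}
\Big\|f(s,X_t)-\sum_{j<m}\partial_y^jf(s,t)\frac{Y_t^j}{j!}\Big\|_2\le Cd^{-p-m}L^{m/2}.
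\end{equation}
\end{lem}

\begin{proof}
Since $Y_t\eqd-Y_{n-t}$, it is enough to prove the first claim for $t\le n/2$ and even $q$. For $t\le d_0$ it follows from Lemma \ref{mom}. For $t\ge d_0$, \eqref{key1} with $f=(y-t)^q$ and H\"older's inequality give
\[
\frac d{dt}\E Y_t^q=\gamma q(q-1)\E[w(0)w(t)K(t,X_t)Y_t^{q-2}]\le\frac Ct(\E Y_t^q)^{1-2/q}.
\]
So $(1+\E Y_t^q)^{2/q}$ has derivative at most $C/t$, and the claim follows.

On the event $|Y_t|\le d/2$, the remainder in \eqref{tay} is at most $Cd^{-p-m}|Y_t|^m$. By the first claim, the complementary event has probability $O(d^{-M})$ for every $M$. The remainder is bounded in $L^4$ by Lemma \ref{mom} and the first claim, so this event is negligible.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

In this section and the next, $k$ is an integer, $d=d(k)$ and $L=\ln(2+d)$. We may assume $d\ge d_0$, because for bounded $d$ both theorems follow from Lemma \ref{mom}. We first show how an expectation changes when the label moves by one.

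\begin{lem}\label{diff}
Let $f$ be a symbol of order $p\geq0$. For $t\in[k,k+1]$,
\begin{align*}
\E f(t,X_t)-\E f(t,X_{t-1})={}&f(t,t)-f(t,t-1)+\tfrac12V_n(k)\,\partial_y^3f(t,k)\\
&+\gamma\bar a\,\kappa(k)\,\partial_y^2f(t,k)+O(d^{-p-4}L^{3/2}).
\end{align*}
\end{lem}

\begin{proof}
We freeze $t$ and put $\phi=f(t,\cdot)$. By \eqref{key1} the left side equals
\[
\int_{t-1}^t\big(\E\phi'(X_s)+\gamma\langle K\phi''\rangle^w_s\big)\,ds.
\]
By \eqref{tay} with $m=3$ and by \eqref{Vp},
\[
\E\phi'(X_s)=\phi'(s)+\tfrac12V_n(k)\phi'''(k)+O(d^{-p-4}L^{3/2}).
\]
Next, $K\phi''$ is a symbol of order $p+3$. We apply \eqref{two2} to it with $r=0$ on $[t-1,t]$. The terms $\mathcal N[\mathcal R\Phi]$ and $\mathcal B[\Phi]$ carry one more factor $K$, so they are $O(d^{-p-4})$. Using \eqref{tay} with $m=1$, we obtain
\[
\int_{t-1}^t\langle K\phi''\rangle_s^w\,ds=\phi''(k)\int_{t-1}^tK(s,k)\,ds+O(d^{-p-4}L^{1/2}).
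\]
The last integral equals $\bar a\kappa(k)$, which proves the lemma.
\end{proof}

We now turn to Theorem \ref{thm1}. Let
\[
f_0=K,\qquad f_{j+1}=\gamma K(\partial_yf_j-\partial_tf_j).
\]
Then $f_j$ is a symbol of order $j+1$. By \eqref{Vp} and four applications of \eqref{key2},
\begin{equation}\label{dV}
V_n(k+1)-V_n(k)=2\gamma\sum_{j=0}^3\int_k^{k+1}\langle f_j\rangle_t\,dt+O(d^{-5}).
\end{equation}
Since the gaps are stationary,
\[
2\Cov(s_0,s_k)=V_n(k+1)-2V_n(k)+V_n(k-1).
\]
We subtract \eqref{dV} at $k-1$ from \eqref{dV} at $k$, use the periodicity of $f_j$ in $t$, and apply Lemma \ref{diff}. With
\[
J[f]=\int_k^{k+1}\big(f(t,t)-f(t,t-1)\big)\,dt,
\]
and collecting all the terms of size $d^{-5}L^{3/2}$ or smaller, we get
\begin{equation}\label{main}
\frac{\Cov(s_0,s_k)}\gamma=\sum_{j=0}^2J[f_j]+\frac{\bar a}2V_n(k)\kappa'''(k)+\gamma\bar a^2\kappa(k)\kappa''(k)+O(d^{-5}L^{3/2}).
\end{equation}
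For a symbol of order $p$, the substitution $t=k+\frac12+\sigma$ and Taylor's formula give
\begin{equation}\label{J}
J[f]=\int_{-1/2}^{1/2}\Big[\partial_yf+\sigma\partial_y^2f+\Big(\frac{\sigma^2}2+\frac1{24}\Big)\partial_y^3f\Big]\big(\tfrac12+\sigma,k\big)\,d\sigma+O(d^{-p-4}).
\end{equation}
The function $a(\frac12+\sigma)$ is even in $\sigma$, so $J[f_0]=\bar a\kappa'(k)+O(d^{-4})$. Next,
\[
f_1=\gamma K\partial_yK-\frac\gamma2\partial_t(K^2).
\]
The first term has order $3$. The second has order $2$ and mean zero in $t$. Hence $J[f_1]=O(d^{-4})$, and $J[f_2]=O(d^{-4})$ as well. By Lemma \ref{taylor} the other terms in \eqref{main} are $O(d^{-4}L)$. Since
\[
\gamma\bar a\kappa'(k)=-\frac1{\beta n^2\sin^2(\pi k/n)},
\]
Theorem \ref{thm1} follows. \qed

\section{Proof of Theorem \ref{thm2}}\label{pf2}

We may assume that $F$ and $G$ depend on the same number $r$ of gaps. We regard $F$ as a function of $u=(u_0,\dots,u_r)$ and $G$ as a function of $v=(v_0,\dots,v_r)$, and write $\partial_jF=\partial F/\partial u_j$ and $\partial_iG=\partial G/\partial v_i$. With $\eta_j=u_j-u_0$ and $\xi_i=v_i-v_0$ we have
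\begin{equation}\label{euler}
\sum_j\partial_jF=\sum_i\partial_iG=0,\qquad \sum_j\eta_j\partial_jF=F^\circ,\qquad\sum_i\xi_i\partial_iG=G^\circ.
\end{equation}
Let $h(t)=\E[F(u)G(v)]$, so that $h(k)=\E[F_0G_k]$. For a symbol $f$ let
\[
\Phi^f_{ij}=f(t,v_i-u_j)\,\partial_iG\,\partial_jF.
\]
We use the notation of Lemma \ref{two} with $[t_1,t_2]=[k,k+1]$. By \eqref{two1} and \eqref{euler},
\begin{equation}\label{hp}
h(k+1)-h(k)=-\gamma\,\mathcal N[\Phi^K],\qquad |h'(t)|\le C/d(t)\ \text{ for }d(t)\ge d_0.
\end{equation}
The direct bound on $\mathcal N[\Phi^K]$ is of order $d^{-1}$. The next lemma gains two more powers.

\begin{lem}\label{cancel}
For $d\ge d_0$ we have
\[
h(k+1)-h(k)=\gamma\int_k^{k+1}a(t)\,\E[\kappa''(X_t)F^\circ(u)G^\circ(v)]\,dt+O(d^{-4}).
\]
\end{lem}

\begin{proof}
Let $\Lambda=1+\rho^{-1}+\eta_r+\xi_r$. Let $\mathcal S^p$ be the class of functions of $(t,u,v)$ which, together with each of their derivatives, are bounded by $C\Lambda^C\rho^{-p}$. We only use finitely many derivatives, so by Lemma \ref{mom} the required moments of $\Lambda$ are bounded for $d\ge d_0$. Every $y\in[v_0-u_r,v_r-u_0]$ has $d(y)\ge\rho$. Hence $K_{ij}\in\mathcal S^1$ and $K_{mj}-K_{ij}\in\mathcal S^2$. By H\"older's inequality, an array $\Phi$ with entries in $\mathcal S^p$ satisfies
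\begin{equation}\label{orders}
\mathcal N[\Phi]=O(d^{-p}),\qquad(\mathcal R\Phi)_{ij}\in\mathcal S^{p+1},\qquad\mathcal C[\Phi]=O(d^{-p-2}).
\end{equation}

Let $f$ be a symbol of order $p\ge1$, so that $\Phi_{ij}^f\in\mathcal S^p$. We expand $f(t,X_t+\xi_i-\eta_j)$ to second order around $X_t$. By \eqref{euler}, the terms which do not depend on both $i$ and $j$ disappear in the sum, and
\begin{equation}\label{sum}
\sum_{i,j}\Phi^f_{ij}+\partial_y^2f(t,X_t)F^\circ G^\circ\in\mathcal S^{p+3}.
\end{equation}
Next, $\mathcal R\Phi^f=\Phi^{f^*}+\Psi$, where $f^*=-\gamma K\partial_tf$ is a symbol of order $p+1$ and
\[
\Psi_{ij}=\partial_iG\cdot H_j(v_i),\qquad H_j(y)=-\gamma K(t,y-u_j)\,\partial_{u_j}\sum_mf(t,y-u_m)\partial_mF.
\]
By \eqref{euler}, the sum over $m$ equals
\[
-\sum_m\eta_m\partial_mF\int_0^1\partial_yf(t,y-u_0-\tau\eta_m)\,d\tau.
\]
So for $y\in[v_0,v_r]$, $H_j(y)$ obeys the bounds of $\mathcal S^{p+2}$ and $\partial_yH_j(y)$ obeys those of $\mathcal S^{p+3}$. Using \eqref{euler} once more,
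\[
\Psi_{ij}\in\mathcal S^{p+2},\qquad\sum_i\Psi_{ij}=\sum_i\partial_iG\cdot(H_j(v_i)-H_j(v_0))\in\mathcal S^{p+3}.
\]
Thus \eqref{two2} and \eqref{orders} give $\mathcal N[\Psi]=O(d^{-p-3})$. Applying \eqref{two2} to $\Phi^f$ and using \eqref{sum}, we obtain
\begin{equation}\label{step}
\mathcal N[\Phi^f]=-\int_k^{k+1}\E[\partial_y^2f(t,X_t)F^\circ G^\circ]\,dt+\mathcal N[\Phi^{f^*}]+\mathcal C[\Phi^f]+O(d^{-p-3}).
\end{equation}

If $p\ge2$, \eqref{step} and \eqref{orders} give $\mathcal N[\Phi^f]=\mathcal N[\Phi^{f^*}]+O(d^{-4})$. Using this twice, we reach a symbol of order at least $4$. Hence $\mathcal N[\Phi^f]=O(d^{-4})$ for every symbol of order $p\geq2$, and in particular for $K^*$.

It remains to bound $\mathcal C[\Phi^K]$. The terms with $m=i$ vanish, and for $m\ne i$ we have $\partial_{v_m}\Phi^K_{ij}=K_{ij}\,\partial_jF\,\partial_i\partial_mG$. By symmetry in $i$ and $m$,
\[
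\sum_{i,m}\tilde w_i\tilde w_m(K_{mj}-K_{ij})K_{ij}\,\partial_i\partial_mG=-\frac12\sum_{i,m}\tilde w_i\tilde w_m(K_{mj}-K_{ij})^2\,\partial_i\partial_mG.
\]
Therefore $\mathcal C[\Phi^K]=O(d^{-4})$. Since $\partial_y^2K=a\kappa''$, the lemma follows from \eqref{hp} and \eqref{step} with $f=K$.
\end{proof}

We can now finish the proof of Theorem \ref{thm2}. We extend $h$ to all integers by $h(k)=\E[F_0G_k]$; it is bounded by Lemma \ref{mom}. Let $k_0=\lfloor n/2\rfloor$. Lemma \ref{cancel} gives $|h(k+1)-h(k)|\le C(1+d(k))^{-3}$ for $0\le k<n$, and so
\[
|h(k)-h(k_0)|\le C(1+d(k))^{-2}.
\]
On the other hand, by stationarity and Lemma \ref{BL},
\[
\sum_{k=0}^{n-1}\big(h(k)-\E F_0\,\E G_0\big)=\frac1n\Cov\Big(\sum_{k=0}^{n-1}F_k,\sum_{k=0}^{n-1}G_k\Big)=O(1).
\]
Comparing the two estimates, we get
\begin{equation}\label{mid}
h(k_0)=\E F_0\,\E G_0+O(1/n).
\end{equation}
Together with the bound on $h'$ in \eqref{hp}, this shows that $h(t)=\E F_0\,\E G_0+O(1/d(t))$ for all real $t$ with $d(t)\ge d_0$.

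The functions $F^\circ$ and $G^\circ$ are local observables too, so the last estimate applies to them. Combining it with \eqref{tay} for $m=1$, we find for $t\in[k,k+1]$
\[
\E[\kappa''(X_t)F^\circ(u)G^\circ(v)]=\kappa''(k)c_n(F)c_n(G)+O(d^{-4}L^{1/2}).
\]
Lemma \ref{cancel} therefore becomes
\[
h(k+1)-h(k)=\gamma\bar a\,c_n(F)c_n(G)\big(\kappa'(k+1)-\kappa'(k)\big)+O(d^{-4}L^{1/2}).
\]
For $k\le n/2$ we sum this from $k$ to $k_0-1$ and use \eqref{mid}:
\[
\Cov(F_0,G_k)=\gamma\bar a\,c_n(F)c_n(G)\big(\kappa'(k)-\kappa'(k_0)\big)+O\big(k^{-3}\sqrt{\ln(2+k)}+n^{-1}\big).
\]
Here $\gamma\bar a=1/(\beta\pi^2)$, $\kappa'(k)=-k^{-2}+O(n^{-2})$ and $\kappa'(k_0)=O(n^{-2})$. This proves Theorem \ref{thm2}. \qed

\section{Results for Sine$_\beta$ process}\label{sine}

In this section we prove Theorem \ref{thm3}. The stationary point processes $\Xi_n=\{n\theta_j/(2\pi)\}_{j\in\Z}$ have intensity one. They converge in law to Sine$_\beta$, which is simple, stationary, unbounded in both directions and of intensity one \cite{KS,VV}. Let $\chi\ge0$ be continuous, compactly supported and of integral one. For a bounded continuous function $F$ of $r$ gaps,
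\[
\E F_0=\E\sum_{y\in\Xi_n}\chi(y)\,F(\text{the $r$ gaps following }y),
\]
and the same formula defines the Palm expectation for Sine$_\beta$. The sum is a continuous function of the configuration almost surely under the limit law. It is dominated by $\|F\|_\infty\sum_y\chi(y)$, which converges in law and in mean, and is thus uniformly integrable. So the gaps of C$\beta$E converge in law to those of Sine$_\beta$. By Lemma \ref{mom}, expectations of continuous functions of polynomial growth converge as well.

Consequently we may let $n\to\infty$ with $k$ fixed in the preceding estimates. In particular, \eqref{S1} follows from Theorem \ref{thm2}.

\subsection{Proof of \eqref{S2}}
By \eqref{dV} and \eqref{tay},
\[
V_n(k+1)-V_n(k)=2\gamma\bar a\kappa(k)+O(d^{-2}L^{1/2}).
\]
In the limit $\kappa(k)$ becomes $1/k$, so $V(k)-2\ln k/(\beta\pi^2)$ converges.

Now we let $n\to\infty$ in \eqref{main}. The symbols converge locally uniformly to
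\[
f_0=\frac ay,\qquad f_1=-\frac{\gamma a^2}{y^3}-\frac{\gamma aa'}{y^2},\qquad f_2=\frac{\gamma^2a(aa')'}{y^3}+(\text{a symbol of order }4),
\]
where now $d(y)=y$. We have $a(\frac12+\sigma)=\bar a(1+\cos2\pi\sigma)$, and integration over $|\sigma|\le\frac12$ gives
\begin{gather*}
\int\sigma^2a=\bar a\Big(\frac1{12}-\frac1{2\pi^2}\Big),\qquad\int a^2=\frac{3\bar a}{4\pi^2},\\
\int\sigma aa'=-\frac{3\bar a}{8\pi^2},\qquad\int a(aa')'=-\frac{\bar a}{2\pi^2}.
\end{gather*}
Thus by \eqref{J}, up to $O(k^{-5})$,
\[
J[f_0]=-\frac{\bar a}{k^2}-\frac{\bar a}{k^4}\Big(\frac12-\frac3{2\pi^2}\Big),\qquad J[f_1]=\frac{9\gamma\bar a}{2\pi^2k^4},\qquad J[f_2]=\frac{3\gamma^2\bar a}{2\pi^2k^4}.
\]
The other two terms in \eqref{main} become $-3\bar aV(k)/k^4$ and $\gamma\bar a/(\pi^2k^4)$. Adding them up,
\[
\Cov(s_0,s_k)=-\frac{\gamma\bar a}{k^2}-\frac{3\gamma\bar a}{k^4}\Big(V(k)+\frac16-\frac{3+11\gamma+3\gamma^2}{6\pi^2}\Big)+O(k^{-5}(\ln k)^{3/2}),
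\]
which is \eqref{S2}. \qed

\subsection{Proof of \eqref{S3}}
For Sine$_\beta$ we write $X_k=s_0+\dots+s_{k-1}$ and $Y_k=X_k-k$. The bound $\|Y_k\|_q\le C\sqrt{\ln(2+k)}$ passes to the limit. We need two more facts.

First, we apply \eqref{key1} to $f=\phi(y-t)$, integrate over $[k,k+1]$ and let $n\to\infty$. For smooth $\phi$ with bounded second derivative and $k\ge d_0$, this gives
\begin{equation}\label{slow}
|\E\phi(Y_{k+1})-\E\phi(Y_k)|\le C\|\phi''\|_\infty/k.
\end{equation}

Second, $Y_k$ becomes uniform modulo one. To see this, fix $\lambda\in2\pi\Z\setminus\{0\}$ and let $\varphi(t)=\E e^{i\lambda Y_t}$, with $n$ finite. By \eqref{key1}, $\varphi'(t)=-\gamma\lambda^2\langle Ke^{i\lambda(y-t)}\rangle_t^w=O(1/d(t))$. By \eqref{key2} and \eqref{tay},
\begin{align*}
\varphi(k+1)-\varphi(k)&=-\gamma\lambda^2\int_k^{k+1}K(t,k)\varphi(t)\,dt+O(d^{-2}L^{1/2})\\
&=-\gamma\lambda^2\bar a\kappa(k)\varphi(k)+O(d^{-3/2}),
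\end{align*}
where the constants depend on $\lambda$. Letting $n\to\infty$, we get $|\varphi(k+1)|\le(1-c/k)|\varphi(k)|+Ck^{-3/2}$ for some $c>0$ and all large $k$. Hence $\varphi(k)\to0$, as claimed.

By Campbell's formula, the number of points in $[0,k]$ has second moment $k+2\sum_{m\ge1}\E(k-X_m)_+$. We also have $k^2=k+2\sum_{m\ge1}(k-m)_+$, $\E X_m=m$ and $2y_+=|y|+y$. Therefore
\[
\Sigma^2(k)=\sum_{j>-k}\big(\E|Y_{k+j}+j|-|j|\big).
\]
We will replace $Y_{k+j}$ by $Y_k$ in this sum. For $j\ne0$ and any $m$,
\[
0\le\E|Y_m+j|-|j|\le2\,\E Y_m^4/|j|^3\le C(\ln(2+m))^2/|j|^3.
\]
So the terms with $|j|>k^{1/10}$ contribute $o(1)$, both before and after the replacement. For $|j|\le k^{1/10}$ we use \eqref{slow} with $\phi(y)=((y+j)^2+k^{-9/10})^{1/2}$. It gives $\E|Y_{k+j}+j|=\E|Y_k+j|+O(k^{-9/20})$, and these errors add up to $o(1)$. Pairing $j$ with $-j$, we conclude that
\[
\Sigma^2(k)=\E\sum_{j\in\Z}(|Y_k|-|j|)_++o(1)=\E\big[Y_k^2+\{Y_k\}(1-\{Y_k\})\big]+o(1),
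\]
where $\{y\}$ is the fractional part. Since $Y_k$ becomes uniform modulo one and $\int_0^1y(1-y)\,dy=1/6$, \eqref{S3} follows. \qed

\section{Application: the $1/f$ law of the power spectrum}\label{app}

We return to finite $n$ and prove Theorem \ref{thm4}. The sequence $Y_j=X_j-j$ is $n$-periodic and $Y_{j+1}-Y_j=s_j-1$. Summation by parts gives
\[
\sum_{j=0}^{n-1}(s_j-1)e^{ij\omega}=(e^{-i\omega}-1)\sum_{j=0}^{n-1}Y_je^{ij\omega}.
\]
The sum of the gaps is deterministic, so $\sum_{k=0}^{n-1}\Cov(s_0,s_k)=0$. Hence
\[
4\sin^2(\omega/2)\,P_n(\omega)=-\sum_{k=1}^{n-1}\Cov(s_0,s_k)(1-\cos k\omega).
\]
We insert Theorem \ref{thm1}. Since $1-\cos k\omega\le d(k)^2\omega^2/2$ and $\sum_{d\geq1}d^{-2}\ln(2+d)<\infty$, the error terms contribute $O(\omega^2)$. For the main term, Parseval's identity on $\Z/n\Z$ for the indicator of $m$ consecutive sites gives
\[
\sum_{k=1}^{n-1}\frac{1-\cos k\omega}{\sin^2(\pi k/n)}=2m(n-m).
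\]
Therefore
\[
4\sin^2(\omega/2)\,P_n(\omega)=\frac{2m(n-m)}{\beta n^2}+O(\omega^2)=\frac\omega{\beta\pi}+O(\omega^2).
\]
Dividing by $4\sin^2(\omega/2)=\omega^2(1+O(\omega^2))$, for $0<\omega\le\pi$, we obtain Theorem \ref{thm4}. \qed

\end{document}
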